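\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\theoremstyle{definition}\newtheorem*{defn}{Definition}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\CC}{\mathcal{CC}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
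\DeclareMathOperator{\spe}{sp}

\title[Euler Obstructions in Arbitrary Characteristic]{Local Euler Obstructions and IC Characteristic Cycles of Determinantal and Schubert Varieties in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field. X.~Zhang showed that the local Euler obstruction of a generic determinantal variety over $K$ is a binomial coefficient which does not depend on $K$. We prove that the local Euler obstruction and the Chern--Mather class are independent of $K$ for every Schubert variety in a cominuscule flag variety, and for the Schubert variety of every $123$-avoiding permutation. This gives the local Euler obstructions of symmetric, Pfaffian and one-sided ladder determinantal varieties in all characteristics, including $2$.

We also prove the microlocal index formula for the Schubert stratification of any flag variety in positive characteristic. In the simply laced cominuscule case, the $\ell$-adic intersection cohomology sheaves have irreducible characteristic cycles over every $K$.

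Independence of $K$ fails for general Schubert varieties. We give one of type $B_3$ whose local Euler obstruction at a certain point is $0$ in characteristic $2$ and $-1$ otherwise. For every prime $p$ we give a determinantal threefold with a similar jump in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\geq 0$. MacPherson \cite{Mac} attached to a complex variety $X$ its local Euler obstruction $\Eu_X$ and its Chern--Mather class $c_M(X)$. Both can be expressed through the Nash blowup \cite{GS}, so both make sense over $K$.

Consider the variety of $m\times n$ matrices, $m\geq n$, with kernel of dimension at least $k$. At a matrix whose kernel has dimension $k+i$, its local Euler obstruction is $\binom{k+i}{i}$. This was found over $\bbC$ by Gaffney, Grulha and Ruas \cite{GGR}. The main theorem of Zhang's paper \cite{Zh1} is that it holds over every $K$. Zhang also showed, for $K=\bbC$, that the intersection cohomology sheaf of this variety has an irreducible characteristic cycle.

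Much more is known in characteristic $0$. The rank loci of symmetric and skew-symmetric matrices are treated in \cite{PR,Zh2,LR}. All three kinds of rank loci are open subsets of Schubert varieties in \emph{cominuscule} flag varieties. These flag varieties are the ordinary, Lagrangian and maximal orthogonal Grassmannians, the quadrics, the Cayley plane and the Freudenthal variety. Over $\bbC$, the Euler obstructions and characteristic cycles of their Schubert varieties were determined by Bressler--Finkelberg--Lunts \cite{BFL}, Boe--Fu \cite{BF} and Mihalcea--Singh \cite{MS1,MS2}, and Singh \cite{Singh} added the covexillary Schubert varieties. These works use topology, $D$-modules or MacPherson's natural transformation. To our knowledge, the case treated in \cite{Zh1} is the only one of them that has been settled in positive characteristic.

Our first result covers all of them. Write $X_w$ for a Schubert variety in a flag variety $G/P$, $|w|$ for its dimension, and $P_{v,w}$ for the Kazhdan--Lusztig polynomials.

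\begin{thm*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:irr}]
Suppose that $G/P$ is cominuscule, or that $G/P$ is the variety of complete flags in $K^n$ and $w$ avoids the pattern $123$. Then the local Euler obstruction and the Chern--Mather class of $X_w$ are the same over $K$ as over $\bbC$. If $G/P$ is cominuscule and $G$ is simply laced, then over every $K$
\[
\Eu_{X_w}(v)=P_{v,w}(1).
\]
\end{thm*}

Zhang's formula is the case of a single Schubert condition in a Grassmannian. Closed formulas for symmetric and alternating matrices are given in Corollary~\ref{cor:det}. They hold in characteristic $2$ as well, although the Gauss map of a symmetric determinantal variety can then be inseparable, as it is for a plane conic.

Beilinson \cite{Be} and Saito \cite{Sa1} defined singular supports and characteristic cycles of \'etale sheaves in any characteristic. The index formula of Dubson and Kashiwara, which links characteristic cycles to Euler obstructions, is false for general \'etale sheaves because of wild ramification. We show that it survives on flag varieties. This removes the hypothesis $K=\bbC$ from Zhang's second theorem and from its later generalizations to cominuscule flag varieties.

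\begin{thm*}[Theorem~\ref{thm:index} and Corollary~\ref{cor:irr}]
The microlocal index formula holds over $K$ for the Schubert stratification of every $G/P$. If $G/P$ is cominuscule, the characteristic cycle of the $\ell$-adic intersection cohomology sheaf of $X_w$ has the same multiplicities as over $\bbC$. It is irreducible if moreover $G$ is simply laced.
\end{thm*}

Both theorems rest on a comparison that is valid for every $G/P$ (Theorem~\ref{thm:compare}). We reduce the conormal variety of $X_w$ modulo $p$. The result is an effective sum of conormal varieties of Schubert varieties, and its coefficients measure exactly the change in the Euler obstruction. In the cases above we show that the sum has a single term.

The statement one would like next is that the Euler obstruction of \emph{every} Schubert variety is independent of $K$. This is false.

\begin{thm*}[Theorems~\ref{thm:hankel} and~\ref{thm:B3}]
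For $n\geq 2$, let $Y_n\subset\bbA^{n+2}$ be the threefold defined by
\[
\rank\begin{pmatrix} bc&z_1&\cdots&z_{n-1}\\ z_1&z_2&\cdots&z_n\end{pmatrix}\leq 1 .
\]
Then $\Eu_{Y_n}(0)=1-n$ if $n\neq 0$ in $K$, and $\Eu_{Y_n}(0)=2-n$ if $n=0$ in $K$. A five-dimensional Schubert variety of $SO_7$ contains $Y_2\times\bbA^2$ as an open subset. In characteristic $2$, its Euler obstruction, its Chern--Mather class and its $IC$ characteristic cycle all differ from the complex ones.
\end{thm*}

We do not know whether this can happen for a Schubert variety of type $A$, or more generally when $p$ is a good prime for $G$.

\section{Local Euler Obstruction and Chern--Mather Class}

Varieties are reduced and irreducible. We use the intersection theory of \cite{Ful} and its equivariant version \cite{EG}.

\subsection{Nash blowup}
Let $X$ be a closed subvariety of dimension $d$ in a smooth variety $M$ over $K$. The \emph{Nash blowup} $\nu\colon\widehat X\to X$ is the closure of $\{T_xX \mid x\in X_{sm}\}$ in the Grassmann bundle $Gr_d(TM)$. It carries a tautological bundle $\calT\subset\nu^*TM$ of rank $d$.

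\begin{defn}
The \emph{local Euler obstruction} and the \emph{Chern--Mather class} of $X$ are
\[
\Eu_X(x)=\int c(\calT)\cap s(\nu^{-1}(x),\widehat X),\qquad
c_M(X)=\nu_*\bigl(c(\calT)\cap[\widehat X]\bigr).
\]
We put $\Eu_X(x)=0$ for $x\notin X$, and we regard $c_M(X)$ as a class in $A_*(M)$.
\end{defn}

The number $\Eu_X(x)$ depends only on a Zariski neighborhood of $x$ in $X$. For a smooth variety $S$ we have
\begin{equation}\label{eq:product}
\Eu_{X\times S}(x,t)=\Eu_X(x).
\end{equation}
Indeed, the Nash blowup of $X\times S$ is $\widehat X\times S$. The fiber over $(x,t)$ has the same Segre class as $\nu^{-1}(x)$ by \cite[Example 4.2.5]{Ful}, and on this fiber the tautological bundle only acquires a trivial summand.

\subsection{Conormal variety}
The \emph{conormal variety} $\Con(X)\subset T^*M$ is the closure of the conormal bundle of $X_{sm}$. Define a bundle $\calN^\vee$ on $\widehat X$ by the exact sequence
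\begin{equation}\label{eq:conormal}
0\to\calN^\vee\to\nu^*T^*M\to\calT^\vee\to 0 .
\end{equation}
Its total space maps properly and birationally onto $\Con(X)$, and the same holds for the projective completions. So the Segre class of the cone $\Con(X)$ is $\nu_*(c(\calN^\vee)^{-1}\cap[\widehat X])$. Multiplying by $c(T^*M)$ gives Sabbah's formula \cite{Sab}, in any characteristic:
\begin{equation}\label{eq:sabbah}
(-1)^d\,c_M(X)=\sum_i(-1)^i\bigl\{c(T^*M)\cap s(\Con(X))\bigr\}_i .
\end{equation}

\subsection{Local Euler obstruction at a torus fixed point}
Let a torus $T$, with character lattice $X^*(T)$, act linearly on $V=K^N$ with weights $\chi_1,\dots,\chi_N$. A $T$-stable subvariety $Z$ of $V$, or of $T^*V=V\times V^*$, has an equivariant class $[Z]_T\in\operatorname{Sym}X^*(T)$. For instance the origin of $V$ has class $\chi_1\cdots\chi_N$.

Over $\bbC$, the relation between Euler obstructions and equivariant classes of conormal varieties is well known; see \cite{AMSS,MS1}. The following argument works in characteristic $p$ under a condition on the weights.

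\begin{prop}\label{prop:fixed}
Assume that no $\chi_i$ lies in $pX^*(T)$. Let $Y\subset V$ be a $T$-stable closed subvariety of dimension $d$. Then
\begin{align}
\nu_*\bigl(c^T_d(\calT)\cap[\widehat Y]\bigr)&=\Eu_Y(0)\,[0] \quad\text{in } A^T_*(V),\label{eq:top}\\
[\Con(Y)]_T&=(-1)^d\Eu_Y(0)\,\chi_1\cdots\chi_N .\label{eq:class}
\end{align}
\end{prop}

\begin{proof}
By assumption the linear forms $d\chi_i$ on $\Lie T$ are nonzero. Since $K$ is infinite, some $a\in\Lie T$ acts invertibly on $V$. The vector field $x\mapsto a\cdot x$ is $T$-invariant and tangent to $Y_{sm}$. Its pullback to $\widehat Y$ lies in $\calT$ over a dense open set, hence everywhere. We obtain an invariant section of $\calT$. As $a$ is invertible, the zero scheme of this section is the scheme-theoretic fiber $F=\nu^{-1}(0)$.

Let $z\in A_0^T(F)$ be the equivariant localized top Chern class of the section \cite[\S14.1]{Ful}. Its image in $A^T_0(\widehat Y)$ is $c_d^T(\calT)\cap[\widehat Y]$. Its image in $A_0(F)$ is $\{c(\calT)\cap s(F,\widehat Y)\}_0$, by \cite[Proposition 6.1(a)]{Ful}. So the pushforward of $z$ to $A_0^T(\{0\})=A_0(\{0\})=\bbZ$ is $\Eu_Y(0)$. This proves \eqref{eq:top}.

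By \eqref{eq:conormal}, the subbundle $\calN^\vee\subset\widehat Y\times V^*$ has class $c_d^T(\calT^\vee)\cap[\widehat Y\times V^*]$. Pushing forward by $\nu\times\mathrm{id}$ and using \eqref{eq:top} gives \eqref{eq:class}.
\end{proof}

\section{Schubert Varieties and their Conormal Varieties}

\subsection{Schubert varieties}\label{ss:schubert}
Let $G$ be a split semisimple group of adjoint type over $\bbZ$. Fix a split maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$. The flag scheme $M=G/P$ is smooth and projective over $\bbZ$, say of relative dimension $N$. Its $T$-fixed points are indexed by the set $W^P$ of minimal coset representatives in the Weyl group. For $w\in W^P$, of length $|w|$, the $B$-orbit of $w$ is the Schubert cell $C_w\cong\bbA^{|w|}$. Its closure in $M_K$ is the Schubert variety $X_w=\bigcup_{v\leq w}C_v$. We write $X_w^K$ when the field matters. The classes $[X_w]$ form a basis of $A_*(M_K)$, and we use this basis to compare classes over different fields.

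We need the following standard facts (see \cite[II.1 and II.13]{Ja}).
\begin{enumerate}
\item The translate $U_v$ of the opposite big cell by $v$ is a product of root subgroups, taken in any order. Putting the positive roots first gives coordinates over $\bbZ$,
\[
U_v=C_v\times N_v\cong\bbA^{|v|}\times\bbA^{N-|v|},
\]
in which $v$ is the origin and $T$ acts linearly. A subgroup of $B$ acts simply transitively on the first factor and trivially on the second. Hence $X_w\cap U_v=C_v\times(X_w\cap N_v)$, and $\Lie B$ surjects onto every tangent space of $C_v$.
\item The weights of $T$ on $U_v$ are roots lying in an open half-space. Since $G$ is adjoint, every root belongs to a basis of $X^*(T)$. So Proposition~\ref{prop:fixed} applies to $U_v$ in every characteristic.
\item A reduced word for $w$ gives a Bott--Samelson scheme $\Sigma_w$, smooth and projective over $\bbZ$, and a $B$-equivariant map $\pi_w\colon\Sigma_w\to M$. Over each $K$ this map has image $X_w$ and is an isomorphism over $C_w$. The $T$-fixed points of $\Sigma_w$ are the subwords, and $\pi_w$ sends a subword to the coset of its product.
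\end{enumerate}

The function $\Eu_{X_w}$ is $B$-invariant, so we regard it as a function on $W^P$. It has value $1$ at $w$, and it vanishes at $v$ unless $v\leq w$.

\begin{defn}
An element $v\in W^P$ is \emph{conical} if some cocharacter of $T$ acts on $N_v$ by scalar multiplication.
\end{defn}

Recall that $G/P$ is cominuscule if $G$ is simple and $P$ is the maximal parabolic subgroup of a simple root $\alpha$ which has coefficient $1$ in the highest root. Then every weight of the opposite big cell has coefficient $-1$ at $\alpha$. So a Weyl group conjugate of the negative of the fundamental coweight acts on $U_v$ by scalar multiplication, and every $v$ is conical. This familiar property is also used over $\bbC$, for instance in \cite{Br}.

\subsection{Reduction of conormal varieties modulo $p$}\label{ss:reduction}
Let $\Lambda\subset T^*M$ be the closed subscheme of covectors that annihilate the vector fields coming from $\Lie B$. By \S\ref{ss:schubert}(1), the set $\Lambda_K$ is the union of the conormal bundles of the cells. Its irreducible components are therefore the $N$-dimensional varieties $\Con(X_v^K)$, and these form a basis of $A_N(\Lambda_K)$.

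Let $\calZ_w\subset\Lambda$ be the closure over $\bbZ$ of the conormal bundle of $C_w$, with its reduced structure. It is integral and dominates $\operatorname{Spec}\bbZ$. So it is flat over $\bbZ$, and its fibers have pure dimension $N$. We can thus define integers $d_{v,w}\geq0$, depending only on $p$, by the equality of cycles
\begin{equation}\label{eq:d}
[\calZ_{w,K}]=\sum_{v}d_{v,w}\,[\Con(X_v^K)] .
\end{equation}
The scheme $\calZ_w$ lies over the closed set $\pi_w(\Sigma_w)$, so $d_{v,w}=0$ unless $v\leq w$. Over $U_w$ it is the conormal bundle of $C_w$ itself, so $d_{w,w}=1$. If $p=0$ then $d_{v,w}=\delta_{v,w}$, because schematic closure commutes with flat base change.

\begin{lemma}\label{lem:cone}
If $v$ is conical, then $d_{v,w}=0$ for all $w\neq v$ and all $p$.
\end{lemma}

\begin{proof}
We may assume $v<w$. Let $x=(x_1,\dots,x_r)$ be the coordinates on $N_v$, and let $\xi=(\xi_1,\dots,\xi_r)$ be the dual fiber coordinates on $T^*U_v=T^*C_v\times T^*N_v$.

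First work over $\bbC$. The slice $Y=X_w\cap N_v$ is a cone of positive dimension, and $\Con(X_w)\cap T^*U_v$ is the product of $\Con(Y)$ with the zero section of $T^*C_v$. The tangent spaces of $Y$ are constant along its rulings. So $\Con(Y)$ is stable under $(x,\xi)\mapsto(tx,\xi)$, and the general orbit of this action is a curve. Since $\dim\Con(Y)=r$, the projection $\xi\colon\Con(Y)\to\bbA^r$ is not dominant.

Hence the homomorphism $\bbZ[\xi]\to\calO(\calZ_w\cap T^*U_v)$ has a nonzero kernel. Its target is torsion free, so the kernel contains a polynomial $\Delta$ whose coefficients have no common factor. Now $\Delta$ vanishes on $\calZ_{w,K}\cap T^*U_v$, and $\Delta\neq0$ in $K[\xi]$. On the conormal bundle of $C_v$ the coordinates $\xi$ take arbitrary values. So $\calZ_{w,K}$ does not contain $\Con(X_v^K)$.
\end{proof}

\section{Local Euler Obstruction of $X_w$}

\subsection{Comparison with characteristic $0$}

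\begin{thm}\label{thm:compare}
For every $G/P$, every $K$ and every $w\in W^P$,
\begin{align}
(-1)^{|w|}\Eu_{X_w^\bbC}&=\sum_{v\leq w}(-1)^{|v|}d_{v,w}\Eu_{X_v^K},\label{eq:eucompare}\\
(-1)^{|w|}c_M(X_w^\bbC)&=\sum_{v\leq w}(-1)^{|v|}d_{v,w}\,c_M(X_v^K).\label{eq:cmcompare}
\end{align}
Consequently the following are equivalent:
\begin{enumerate}
\item[(a)] $d_{v,w}=0$ for all $v\neq w$;
\item[(b)] $\Eu_{X_w^K}=\Eu_{X_w^\bbC}$ as functions on $W^P$;
\item[(c)] $c_M(X_w^K)=c_M(X_w^\bbC)$ in the Schubert basis.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $u\in W^P$. The coordinate ring of $\calZ_w\cap T^*U_u$ is graded by $X^*(T)\times\bbZ$, where $\bbZ$ records the degree along the cotangent fibers. The weights of $U_u$ lie in an open half-space, so each graded piece is a finitely generated abelian group. By flatness it is free. Hence the fibers over $\bbC$ and over $K$ have the same multigraded Hilbert series.

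The Hilbert series determines the multidegree, which is the $T\times\bbG_m$-equivariant class of the associated cycle \cite[\S8.5]{MiSt}. Restricting to $T$ and using \eqref{eq:d}, we get
\[
[\Con(X_w^\bbC\cap U_u)]_T=\sum_v d_{v,w}\,[\Con(X_v^K\cap U_u)]_T .
\]
Apply \eqref{eq:class} to each term and cancel the product of the weights of $U_u$. This gives \eqref{eq:eucompare} at $u$.

For \eqref{eq:cmcompare} we may assume $p>0$. We use the specialization homomorphisms of \cite[\S20.3]{Ful} over $\bbZ_{(p)}$, which commute with proper pushforward and with Chern classes. They send $[X_v]$ to $[X_v]$. The projective completion $\bbP(\calZ_w\oplus1)$ is flat over $\bbZ$, so $s(\Con(X_w))$ specializes to $\sum_v d_{v,w}\,s(\Con(X_v))$. Now apply \eqref{eq:sabbah}.

Finally, the functions $\Eu_{X_v^K}$ are linearly independent by triangularity, and so are the classes $c_M(X_v^K)$. This gives the equivalences.
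\end{proof}

\subsection{Independence of the base field}
A permutation $w$ \emph{avoids $123$} if there are no $i<j<k$ with $w(i)<w(j)<w(k)$.

\begin{thm}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item $M=G/P$ is cominuscule, and $w$ is arbitrary;
\item $M$ is the variety of complete flags in $K^n$, and $w\in S_n$ avoids $123$.
\end{enumerate}
Then conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:compare} hold for every $K$.
\end{thm}

\begin{proof}
In case (1) every $v$ is conical, so (a) follows from Lemma~\ref{lem:cone}.

In case (2), the trace pairing identifies $T^*M$, over $\bbZ$, with the scheme of pairs $(F_\bullet,e)$, where $e$ is an $n\times n$ matrix with $eF_i\subset F_{i-1}$ for all $i$. For $v\in S_n$ put
\[
I(v)=\{(i,j)\mid i<j,\ v(i)<v(j)\}.
\]
The conormal space of $C_v$ at $v$ is spanned by the matrix units $E_{v(i),v(j)}$ with $(i,j)\in I(v)$. The weights of $N_v$ are the corresponding roots $\varepsilon_{v(j)}-\varepsilon_{v(i)}$.

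If $v$ avoids $123$, then any product of two of these matrix units is zero. So $e^2=0$ on the conormal bundle of $C_v$, and hence on $\calZ_v$. If $v$ contains the pattern at $i<j<k$, then the conormal vector $E_{v(i),v(j)}+E_{v(j),v(k)}$ has nonzero square over every field.

Now suppose $d_{v,w}\neq0$. Since $e^2=0$ on $\calZ_w$, we have $e^2=0$ on $\Con(X_v^K)$, so $v$ avoids $123$. Let $J$ be the set of second entries of the pairs in $I(v)$. No element of $J$ is the first entry of such a pair. Take the cocharacter on which $\varepsilon_{v(j)}$ has value $1$ for $j\in J$ and value $0$ for $j\notin J$. It acts on $N_v$ by scalar multiplication. Thus $v$ is conical, and Lemma~\ref{lem:cone} gives $v=w$.
\end{proof}

\subsection{Determinantal varieties}

\begin{cor}\label{cor:det}
Let $K$ be any algebraically closed field, and let $i\leq j$.
\begin{enumerate}
\item For $j\leq n\leq m$, the variety of $m\times n$ matrices of rank at most $j$ has local Euler obstruction $\binom{n-i}{j-i}$ at each matrix of rank $i$.
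\item For $2j\leq n$, the variety of alternating $n\times n$ matrices of rank at most $2j$ has local Euler obstruction $\binom{\lfloor n/2\rfloor-i}{j-i}$ at each matrix of rank $2i$.
\item For $j\leq n$, the variety of symmetric $n\times n$ matrices of rank at most $j$ has local Euler obstruction
\[
\begin{cases}
0&\text{if $n-i$ is even and $n-j$ is odd},\\[2pt]
\dbinom{\lfloor (n-i)/2\rfloor}{\lfloor (j-i)/2\rfloor}&\text{otherwise}
\end{cases}
\]
at each matrix of rank $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Send a matrix $\varphi$ to its graph $\Gamma_\varphi$. In every characteristic, this identifies the three spaces of matrices with big cells in the ordinary, the maximal orthogonal and the Lagrangian Grassmannian. Here the orthogonal Grassmannian is defined by the split quadratic form, and alternating matrices have zero diagonal. We have $\dim(\Gamma_\varphi\cap\Gamma_0)=n-\rank\varphi$. Choose $B$ to stabilize $\Gamma_0$. Then each rank locus is an open subset of a Schubert variety, and Theorem~\ref{thm:main}(1) applies.

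Over $\bbC$, the Euler obstruction of this Schubert variety at a subspace $L$ depends only on $\dim(L\cap\Gamma_0)$, since this number classifies the orbits of the stabilizer of $\Gamma_0$. Its values are the stated ones, by the Theorem on local Euler obstructions in \cite[\S1]{LR}. On each Schubert cell, $\dim(L\cap\Gamma_0)$ has a constant value which is independent of $K$. The result follows.
\end{proof}

Part (1) is the theorem of \cite{Zh1}. By \eqref{eq:product}, it makes no difference whether one uses the affine rank loci or their projectivizations.

\begin{remark}
Theorem~\ref{thm:main} applies to two larger families of determinantal varieties.

(1) Fix chains of coordinate subspaces $E_1\subset\dots\subset E_r\subset K^n$ and $E'_1\subset\dots\subset E'_r\subset K^m$. The conditions
\[
\rank(\varphi\colon E_a\to K^m/E'_a)\leq\rho_a,\qquad a=1,\dots,r,
\]
define a one-sided mixed ladder determinantal variety. They say that $\Gamma_\varphi$ meets $E_a\oplus E'_a$ in dimension at least $\dim E_a-\rho_a$. So the variety is open in a Grassmannian Schubert variety, as in \cite{Singh}.

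(2) Let $\pi\in S_n$ avoid $321$, and let $Z_\pi$ be its matrix Schubert variety, defined by northwest rank conditions. The matrices in $GL_{2n}$ with northwest $n\times n$ block in $Z_\pi$ form an open subset of $Z_\pi\times\bbA^{3n^2}$ which surjects onto $Z_\pi$. They also form a Zariski locally trivial bundle, with smooth fiber, over a translate of $X_w$, where $w=w_0(\pi\times1)\in S_{2n}$ avoids $123$. By \eqref{eq:product}, the Euler obstruction of $Z_\pi$ at any partial permutation matrix is independent of $K$.
\end{remark}

\section{The Characteristic Cycle of the Intersection Cohomology Sheaf of $X_w$}

\subsection{Characteristic cycle of an \'etale sheaf}
Fix a prime $\ell\neq p$. Saito \cite{Sa1} attaches to a constructible complex $\calF$ of $\bbF_\ell$-sheaves on a smooth variety $S$ a cycle $\CC(\calF)$ in $T^*S$. It is additive in distinguished triangles, and $\CC(\bbF_\ell)=(-1)^{\dim S}[T_S^*S]$. For a $\bbQ_\ell$-complex one takes the cycle of the reduction modulo $\ell$ of an integral model, and this is again additive \cite[\S5]{UYZ}.

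Let $\pi\colon\Sigma\to S$ be a morphism of smooth projective varieties. Pullback of covectors defines a section of $T^*\Sigma$ over $\Sigma\times_ST^*S$. Let $\Lambda_\pi\subset T^*S$ be the image of its zero scheme. Let $\kappa(\pi)\in A_{\dim S}(\Lambda_\pi)$ be $(-1)^{\dim\Sigma}$ times the pushforward of its localized top Chern class. We need the case of constant coefficients of the main theorem of \cite{Sa2}.

\begin{thm}[Saito]\label{thm:saito}
If $\dim\Lambda_\pi\leq\dim S$, then $\CC(R\pi_*\bbF_\ell)=\kappa(\pi)$.
\end{thm}

Over $\bbC$ we also have the classical description of this cycle, which combines the pushforward formula with the index formula of Dubson and Kashiwara; see \cite{Gi} or \cite[Proposition 9.4.2 and \S9.7]{KS}. It says that the homomorphism $[\Con(Z)]\mapsto(-1)^{\dim Z}\Eu_Z$ sends $\kappa(\pi)$ to the function $x\mapsto\chi(\pi^{-1}(x))$.

\subsection{The microlocal index formula}
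Return to $M=G/P$, and define homomorphisms
\begin{align*}
\Eu_K&\colon A_N(\Lambda_K)\to\bbZ^{W^P}, & [\Con(X^K_v)]&\mapsto(-1)^{|v|}\Eu_{X^K_v},\\
\spe&\colon A_N(\Lambda_\bbC)\to A_N(\Lambda_K), & [\Con(X^\bbC_v)]&\mapsto[\calZ_{v,K}].
\end{align*}
Both are isomorphisms by triangularity, and \eqref{eq:eucompare} says that
\begin{equation}\label{eq:triangle}
\Eu_K\circ\spe=\Eu_\bbC .
\end{equation}
Call a constructible complex $\calF$ on $M_K$ \emph{cellular} if its cohomology sheaves are constant on each Schubert cell. Its stalk Euler characteristics then form a function $\chi(\calF)\in\bbZ^{W^P}$.

\begin{thm}\label{thm:index}
Let $G/P$ and $K$ be arbitrary, and let $\calF$ be a cellular complex of $\bbF_\ell$- or $\bbQ_\ell$-sheaves. Then $\CC(\calF)=\sum_v m_v[\Con(X_v)]$ for some integers $m_v$, and
\[
\chi(\calF)=\sum_v(-1)^{|v|}m_v\Eu_{X_v}.
\]
\end{thm}

\begin{proof}
We must show that $\CC(\calF)=\Eu_K^{-1}(\chi(\calF))$. In the Grothendieck group, $\calF$ is a combination of the constant sheaves on the cells, extended by zero, and the coefficients are the values of $\chi(\calF)$. So both sides depend only on $\chi(\calF)$, and both are linear in it.

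Put $\calF_w=R\pi_{w*}\bbF_\ell$ and $\varphi_w=\chi(\calF_w)$. By \S\ref{ss:schubert}(1) the map $\pi_w$ is a trivial fibration over each cell, so $\calF_w$ is cellular. The Euler characteristic of a variety with a torus action equals that of its fixed locus. Hence $\varphi_w(v)=\chi(\pi_w^{-1}(v))$ is the number of subwords that map to $v$, and it does not depend on $K$. We have $\varphi_w(w)=1$, and $\varphi_w(v)=0$ unless $v\leq w$. So the $\varphi_w$ form a basis of $\bbZ^{W^P}$, and it is enough to treat $\calF=\calF_w$.

Since $\pi_w$ is $B$-equivariant, a covector which annihilates the image of $d\pi_w$ lies in $\Lambda$. Thus $\Lambda_{\pi_w}\subset\Lambda_K$ has dimension at most $N$, and Theorem~\ref{thm:saito} gives $\CC(\calF_w)=\kappa(\pi_{w,K})$ in $A_N(\Lambda_K)$.

The section that defines $\kappa(\pi_w)$ exists over $\bbZ$, and its zero scheme maps properly to $\Lambda$. Refined Gysin maps and proper pushforwards commute with extension of the base field and with specialization \cite[\S\S20.1, 20.3]{Ful}. Therefore $\kappa(\pi_{w,K})=\spe\kappa(\pi_{w,\bbC})$. By \eqref{eq:triangle} and the classical statement above,
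\[
\Eu_K(\CC(\calF_w))=\Eu_\bbC(\kappa(\pi_{w,\bbC}))=\varphi_w .\qedhere
\]
\end{proof}

\subsection{Intersection cohomology sheaf}
Let $\IC_w$ be the $\bbQ_\ell$-intersection cohomology sheaf of $X_w$, normalized to be perverse. It is cellular by \S\ref{ss:schubert}(1). By \cite{KL}, its stalk Euler characteristic at $v$ is $(-1)^{|w|}P_{v,w}(1)$ over every $K$. Here $P_{v,w}$ is the Kazhdan--Lusztig polynomial of the longest elements of the two cosets. Define the \emph{microlocal multiplicities} by
\[
\CC(\IC_w)=\sum_v m^K_{v,w}\,[\Con(X^K_v)].
\]
For $K=\bbC$, Theorem~\ref{thm:index} shows that these are the classical multiplicities. In particular $m^\bbC_{v,w}\geq0$ and $m^\bbC_{w,w}=1$.

\begin{cor}\label{cor:irr}
Let $K$ be any algebraically closed field.
\begin{enumerate}
\item For every $G/P$ we have $m^K_{u,w}=\sum_v d_{u,v}\,m^\bbC_{v,w}$. Hence $m^K_{u,w}\geq m^\bbC_{u,w}+d_{u,w}$ for $u\neq w$.
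\item If $G/P$ is cominuscule, then $m^K_{u,w}=m^\bbC_{u,w}$ for all $u$ and $w$.
\item If $G/P$ is cominuscule and $G$ is simply laced, then
\[
\CC(\IC_w)=[\Con(X_w)]\qquad\text{and}\qquad\Eu_{X_w}(v)=P_{v,w}(1).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The function $\chi(\IC_w)$ does not depend on the field. By Theorem~\ref{thm:index} and \eqref{eq:triangle}, the characteristic cycle over $K$ is the image under $\spe$ of the one over $\bbC$. This is (1), and (2) follows from it by Theorem~\ref{thm:main}.

In the situation of (3), the complex characteristic cycle is irreducible. This is proved in \cite{BFL} for type $A$, in \cite{BF} for type $D$, and in \cite{MS2} for types $E_6$ and $E_7$. So (2) gives the first equality, and Theorem~\ref{thm:index} gives the second.
\end{proof}

In particular, generic, Pfaffian and one-sided ladder determinantal varieties have irreducible $IC$ characteristic cycles in every characteristic.

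\section{Examples of Dependence on the Characteristic}

\subsection{A determinantal threefold for each prime}
Let $n\geq2$, and let $Y_n$ be the rank locus of the introduction. Where $bc\neq0$ it is given by $z_j=bcs^j$ for a scalar $s$. Where $bc=0$ it is given by $z_1=\dots=z_{n-1}=0$, and these points are limits of the former ones as $s\to\infty$. So $Y_n$ is the closure of the torus $T=\bbG_m^3$ under the embedding
\[
(b,c,s)\longmapsto(b,\,c,\,bcs,\,bcs^2,\dots,\,bcs^n).
\]

\begin{thm}\label{thm:hankel}
We have $\Eu_{Y_n}(0)=1-n$ if $n\neq0$ in $K$, and $\Eu_{Y_n}(0)=2-n$ if $n=0$ in $K$.
\end{thm}

\begin{proof}
Let $m$ be the largest integer $\leq n$ which is nonzero in $K$, and put $k=2n-1-m$. Then $\{m,k\}=\{n-1,n\}$ and $2k\geq n$. We must show that $\Eu_{Y_n}(0)=1-m$.

Let $\beta,\gamma,\sigma$ be the characters $b,c,s$ of $T$. The weights of $T$ on $\bbA^{n+2}$ are $\beta$, $\gamma$ and $\zeta_j=\beta+\gamma+j\sigma$. They are primitive, so Proposition~\ref{prop:fixed} applies.

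We resolve the Gauss map by a toric modification; compare the description of toric Nash blowups in characteristic $p$ in \cite{DJN}. At a point of $T$, the Pl\"ucker coordinate of the tangent space indexed by three of the coordinates is their product times the determinant of their weights. After division by $(bc)^2$, and up to sign, those which can be nonzero are
\[
j\,s^j\quad(1\leq j\leq n),\qquad (j-i)\,b\,s^{i+j},\quad (j-i)\,c\,s^{i+j}\quad(1\leq i<j\leq n).
\]
They are indexed by $(b,c,z_j)$, $(b,z_i,z_j)$ and $(c,z_i,z_j)$ respectively.

The normalization of $Y_n$ is the toric variety of the cone $\{\beta,\gamma,\zeta_n\geq0\}$ in the space of real cocharacters. Subdivide this cone by the plane $\sigma=0$ and by the domains of linearity of
\[
\min\bigl(\sigma,\ m\sigma,\ \beta+(2n-1)\sigma,\ \gamma+(2n-1)\sigma\bigr).
\]
We get a toric variety $\widetilde Y$, proper and birational over $Y_n$, with four affine charts. On each chart one Pl\"ucker coordinate divides all the others:
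\[
\begin{array}{c|l|l|l}
&\text{generators of the dual cone}&\text{Pl\"ucker coordinate}&\text{weights of }\calT\\ \hline
1&\beta,\ \gamma,\ \sigma& s&\beta,\ \gamma,\ \zeta_1\\
2&-\sigma,\ \beta+k\sigma,\ \gamma+k\sigma& m\,s^m&\beta,\ \gamma,\ \zeta_m\\
3&\beta,\ \gamma-\beta,\ \zeta_n,\ -\beta-k\sigma& b\,s^{2n-1}&\beta,\ \zeta_{n-1},\ \zeta_n\\
4&\gamma,\ \beta-\gamma,\ \zeta_n,\ -\gamma-k\sigma& c\,s^{2n-1}&\gamma,\ \zeta_{n-1},\ \zeta_n
\end{array}
\]
So $\widetilde Y$ maps to the Nash blowup, and the last column lists the weights of $\calT$ at the fixed point of each chart.

We evaluate \eqref{eq:top} on $\widetilde Y$ by localization \cite[\S\S4.2, 5.2]{Bri}. Each fixed point contributes the product of the weights of $\calT$ times the equivariant multiplicity of its chart. For a simplicial dual cone with generators $\chi_1,\chi_2,\chi_3$, this multiplicity is $|\det(\chi_1,\chi_2,\chi_3)|/(\chi_1\chi_2\chi_3)$. It is additive under subdivision of the dual cone.

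In chart 3 we have the relation
\[
k\zeta_n+n(-\beta-k\sigma)=k(\gamma-\beta)+(2k-n)\beta,
\]
in which all coefficients are nonnegative. So the dual cone is the union of the two simplicial cones $\langle\beta,\gamma-\beta,\zeta_n\rangle$ and $\langle\beta,\gamma-\beta,-\beta-k\sigma\rangle$. They lie on opposite sides of their common face, and their determinants have absolute values $n$ and $k$. Chart 4 is symmetric. Charts 3 and 4 therefore contribute
\[
\frac{\zeta_m\zeta_k}{\gamma-\beta}\Bigl(\frac n{\zeta_n}-\frac k{\beta+k\sigma}\Bigr)
+\frac{\zeta_m\zeta_k}{\beta-\gamma}\Bigl(\frac n{\zeta_n}-\frac k{\gamma+k\sigma}\Bigr)
=-\frac{k\,\zeta_m\zeta_k}{(\beta+k\sigma)(\gamma+k\sigma)} .
\]
Add charts 1 and 2, and use the identity $\beta\gamma+k\sigma\zeta_k=(\beta+k\sigma)(\gamma+k\sigma)$. We obtain
\[
\Eu_{Y_n}(0)=\frac{\zeta_1}{\sigma}-\frac{\zeta_m\,(\beta\gamma+k\sigma\zeta_k)}{\sigma(\beta+k\sigma)(\gamma+k\sigma)}
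=\frac{\zeta_1-\zeta_m}{\sigma}=1-m .\qedhere
\]
\end{proof}

\subsection{A Schubert variety of type $B_3$}
Give $K^7$ a basis $f_0,f_{\pm1},f_{\pm2},f_{\pm3}$ and the quadratic form
\[
q(x)=x_1x_{-1}+x_2x_{-2}+x_3x_{-3}+x_0^2,
\]
with polar form $\langle x,y\rangle=q(x+y)-q(x)-q(y)$. Let $M$ be the variety of flags $L_1\subset L_2$ with $\dim L_i=i$ and $q|_{L_2}=0$. It is a flag variety of $SO_7$, of dimension $8$. Let $B$ be the stabilizer of the flag spanned by $f_1,f_2,f_3$. Let $v\in M$ be the fixed point $Kf_1\subset Kf_1+Kf_3$, and put
\[
X=\{(L_1\subset L_2)\in M\mid \langle f_1,L_2\rangle=0,\ \langle f_2,L_1\rangle=0\}.
\]

\begin{thm}\label{thm:B3}
Exactly one irreducible component of $X$ contains $v$. It is a Schubert variety $X_w$ of dimension $5$, with $w$ independent of $K$, and
\[
\Eu_{X_w}(v)=\begin{cases}-1&\text{if }p\neq2,\\ \phantom{-}0&\text{if }p=2.\end{cases}
\]
For $p=2$ we also have $c_M(X_w^K)\neq c_M(X_w^\bbC)$, and $m^K_{u,w}>m^\bbC_{u,w}$ for some $u$.
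\end{thm}

\begin{proof}
A neighborhood $U\cong\bbA^8$ of $v$ consists of the flags $Kg\subset Kg+Kh$, where
\[
g=f_1+x-q(x)f_{-1},\qquad h=y-\langle x,y\rangle f_{-1}.
\]
Here $x$ is any vector in the span of $f_0,f_{\pm2},f_{\pm3}$, and
\[
y=f_3+y_2f_2+y_{-2}f_{-2}+y_0f_0-(y_2y_{-2}+y_0^2)f_{-3}.
\]
On $U$, the set $X$ is cut out by $x_{-2}=0$, $\langle x,y\rangle=0$ and $q(x)=0$. Given the first equation, the second reads
\[
x_{-3}=x_3(y_2y_{-2}+y_0^2)-x_2y_{-2}-2x_0y_0 .
\]
Substituting in the third, we get
\[
(x_0-x_3y_0)^2=x_3\,y_{-2}\,(x_2-x_3y_2).
\]
Put $z_1=x_0-x_3y_0$, $z_2=x_2-x_3y_2$, $b=x_3$ and $c=y_{-2}$. The equation becomes $z_1^2=bcz_2$, and $y_0,y_2$ are free. Thus $X\cap U\cong Y_2\times\bbA^2$ over every $K$, with $v$ at the origin. In particular exactly one component of $X$ contains $v$, and it has dimension $5$.

The set $X$ is closed and $B$-stable, so its components are Schubert varieties. They are indexed by the maximal $T$-fixed points of $X$ in the Bruhat order. Whether a coordinate flag lies in $X$ does not depend on $K$, so neither does $w$.

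The value of $\Eu_{X_w}(v)$ now follows from \eqref{eq:product} and Theorem~\ref{thm:hankel} with $n=2$. For $p=2$, Theorem~\ref{thm:compare} shows that the Chern--Mather class changes and that $d_{u,w}>0$ for some $u\neq w$. The last assertion follows from Corollary~\ref{cor:irr}(1).
\end{proof}

\begin{remark}
For a fixed $G/P$, only finitely many primes can behave in this way. Indeed, for $v\neq w$ the scheme $\calZ_v\cap\calZ_w$ has dimension less than $N$ over $\bbQ$, hence also modulo almost every prime. By Theorem~\ref{thm:compare}, the question left open in the introduction is whether all the $\calZ_w$ stay irreducible modulo every good prime.
\end{remark}

\end{document}
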